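# Silence as a Special Message: The Binary Symmetric Channel under Strong Asynchronism

Claude

*Autonomous unpublished manuscript*

**Abstract.** A codeword of length $n$ starts at one of $e^{\alpha n}$ equally likely times, and rate is measured against the receiver's expected reaction delay. The capacity of this model of Tchamkerten, Chandar and Wornell has been known only within bounds, even for the binary symmetric channel (BSC). New lower and upper bounds are derived for discrete memoryless channels by treating silence as a specially protected message. For the BSC the bounds meet in a single-letter formula. They meet at all rates when the crossover probability is at most $1/4$, and at all rates up to 96% of the Shannon capacity for every crossover probability. One inequality decides exactly when the formula holds. It fails for very noisy channels at capacity, where superposition coding does strictly better.

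## I. Introduction

The classical coding theorem assumes that the receiver knows when a codeword begins. A sensor that reports a rare event gives no such notice. Its receiver listens to noise for a long time and must react soon after the transmission starts. In the model of [2], [3], the starting time is uniform over $A=e^{\alpha n}$ positions, and the rate is the number of nats divided by the expected delay. The receiver then faces three demands.

- It should usually decide early, possibly well before the codeword ends.
- It must rarely mistake noise for a codeword, because it has about $A$ opportunities to do so.
- It must rarely mistake a codeword for noise, because a miss costs a delay of order $A$.

Confusing two codewords needs only vanishing probability, while confusing a codeword with silence needs probability about $e^{-\alpha n}$. This is message-wise unequal error protection in the sense of Borade, Nakiboğlu and Zheng [1], with silence as the special message.

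Two ideas from [1] guide this paper. First, a special message can be separated from a whole code by examining only the empirical distribution of the output, which costs no rate. Second, a reliable code of full rate fills the set of typical outputs, which limits how well any other test can do.

Section II specifies the model. Section III treats general channels: Theorem 1 is a lower bound, Theorem 2 is an upper bound, and Theorem 3 gives a condition under which clustered codebooks beat Theorem 1. Section IV treats the BSC. Theorem 4 gives its capacity formula with a necessary and sufficient condition for the formula to hold, and Theorem 5 verifies the condition. Section V lists what remains open. Proofs are in Sections VI and VII.

### A. Previous Work and Contribution

Tchamkerten, Chandar and Wornell introduced the model in [2] and bounded its capacity in [3]. Their bounds coincide in some cases, such as when noise cannot produce some output letter. For the BSC they differ at every positive rate. At crossover probability $0.1$ and rate equal to the Shannon capacity, they place the best exponent $\alpha$ between $0.112$ and $0.341$. We show that it is $0.307$, to three decimals.

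Capacity is known for variants in which the delay need only be short with high probability [4], [5]. A miss is then an ordinary error, and the third demand disappears. Miss and false-alarm exponents in slotted models were studied in [6] and [7], including those of constant composition codes.

Several ingredients below are borrowed:

- Splitting the codeword at the typical decision time, and the resulting constraint (4), come from [3].
- Testing the output type against a special message comes from [1], which credits the scheme to Kudryashov [8].
- Step 3 of our converse is the image-size technique of Körner and Marton [9], [10].
- Preambles that differ from all their shifts appear in [11].

Our contribution is the pair of bounds, their exact agreement on the BSC, and the finding that clustering can help. To our knowledge this is the first determination of the whole capacity function for a channel with positive transition probabilities. We do not settle the problem for all channels. For the BSC a small gap remains in part of the region where the crossover probability exceeds $1/4$ and the rate exceeds 96% of capacity.

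## II. Channel Model and Notation

### A. Asynchronous Codes

The channel $Q(y|x)$ has finite alphabets, positive entries and capacity $C>0$. Its rows are written $Q_x$. One input letter $\star$ represents silence, and it may also be used in codewords. There is no feedback.

A code has $M\ge2$ codewords of length $n$. The starting time $\nu$ is uniform on $\{1,\dots,A\}$ and independent of the message. The codeword is sent at times $\nu,\dots,\nu+n-1$, and $\star$ is sent at all other times. The receiver has a stopping time $\tau\le A+n-1$ and a decision $\hat m(Y^\tau)$. The error probability and the delay are

$$P_e=\max_m\Pr\nolimits_m[\hat m\ne m],\qquad \Delta=\max_m E_m[(\tau-\nu)^+].$$

**Definition 1** ([3]). A pair $(R,\alpha)$ is *achievable* if there are codes, one for each $n$, with
$$P_e\to0,\qquad \liminf \frac{\ln M}{\Delta}\ge R,\qquad \liminf\frac{\ln A}{n}\ge\alpha .$$
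For $0<R\le C$, the capacity function $\alpha(R)$ is the supremum of such $\alpha$.

### B. Notation

Logarithms are natural. An input distribution $P$ and a channel $W$ have output distribution $PW$ and mutual information $I(P,W)$. We write
$$D(W\|Q|P)=\sum_xP(x)D(W_x\|Q_x),\qquad D(W\|Q_\star|P)=\sum_xP(x)D(W_x\|Q_\star).$$
The outputs of $Q$ and $W$ for an input $X$ are $Y$ and $\tilde Y$. An auxiliary variable $U$ is finite-valued and satisfies $U-X-(Y,\tilde Y)$.

## III. Strong Asynchronism: General Channels

### A. Lower bound

**Definition 2.** For $\lambda>0$, let $a(P)=D(PQ\|Q_\star)$ and
$$f_\lambda(P)=\min_W\big[D(PW\|Q_\star)+\lambda D(W\|Q|P)\big].\tag{1}$$
Let $c_\lambda$ be the largest value of $f_\lambda$ on a point mass, attained at the letter $x_r$. Put
$$B_\lambda(P)=\frac{a(P)\,c_\lambda}{(1+\lambda)a(P)+c_\lambda-f_\lambda(P)}.$$

Taking $W=Q$ shows $f_\lambda(P)\le a(P)$, and convexity shows $f_\lambda(P)\le c_\lambda$. When $a(P)>0$, the values $\alpha=B_\lambda(P)$ and $\delta=B_\lambda(P)/a(P)\in(0,1)$ solve
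$$\alpha=\delta a(P),\qquad(1+\lambda)\alpha=\delta f_\lambda(P)+(1-\delta)c_\lambda.\tag{2}$$

**Theorem 1.** *If $I(P,Q)\ge R$, $a(P)>0$ and $\lambda>0$, then $\alpha(R)\ge B_\lambda(P)$.*

The lower bound of [3] is the Chernoff information between $PQ$ and $Q_\star$. It is at most $\sup_\lambda f_\lambda(P)/(1+\lambda)$, so Theorem 1 contains it.

**Strategy to reach the lower bound:** After a short preamble, the message is sent in about $\delta n$ symbols of composition $P$. The rest of the codeword repeats $x_r$. The receiver runs two alarms. The first examines the output type over the last $\delta n$ symbols, and it almost always causes the stop. The second examines a full codeword length and catches the transmissions that the first one misses. Neither alarm looks at the codebook.

**Intuitive interpretation:** The repeated letter is rarely heard, so it adds almost nothing to the expected delay. It is there to make a long delay exponentially unlikely. The two equations in (2) are the requirements of the two alarms.

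### B. Upper bound

**Definition 3.** With $X\sim P$, let
$$\Phi(P,W,R)=\max_U\Big\{D(P_{\tilde Y|U}\|Q_\star|P_U)-\big[R-I(X;Y|U)\big]^+\Big\}.\tag{3}$$

By the support lemma [10], $|\mathcal X|+2$ values of $U$ suffice.

**Theorem 2.** *Let $(R,\alpha)$ be achievable with $R,\alpha>0$. Then there are $\delta\in(0,1]$ and input distributions $P_1,P_2$ such that*
$$I(P_1,Q)\ge R,\qquad\delta\big(D(Q\|Q_\star|P_1)-R\big)\ge\alpha,\tag{4}$$
*and such that $\max\{E_{\rm md},E_{\rm fa}\}\ge\alpha$ for all channels $W_1,W_2$, where*
$$E_{\rm md}=\delta D(W_1\|Q|P_1)+(1-\delta)D(W_2\|Q|P_2),$$
$$E_{\rm fa}=\delta\,\Phi(P_1,W_1,R)+(1-\delta)D(W_2\|Q_\star|P_2).$$

Replacing $\Phi$ by the larger quantity $D(W_1\|Q_\star|P_1)$ gives the upper bound of [3].

**Intuitive interpretation:** If $E_{\rm md}<\alpha$, the receiver must notice the codeword even when the channel behaves like $(W_1,W_2)$. It must do so for every codeword, so its alarm region covers the image of the whole code. A code that is reliable at rate $R$ has a large image, and $\Phi$ bounds how unlikely that image can be under noise.

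### C. Clustered codebooks

**Theorem 3.** *In Theorem 1, let $W$ attain (1). If some $U$ satisfies $I(U;\tilde Y)>I(U;Y)$ with $X\sim P$, then $\alpha(R)>B_\lambda(P)$.*

**Intuitive interpretation:** Group the codewords into $e^{\delta nI(U;Y)}$ clouds. This costs no rate. Under the distortion $W$ that typically causes a miss, the clouds are easier to recognize than usual. The second alarm can therefore gain by searching for cloud centers.

## IV. Strong Asynchronism: The Binary Symmetric Channel

Let the crossover probability be $\epsilon\in(0,1/2)$ and let $\star=0$. We identify a binary distribution with its probability of $1$, write $d(\cdot\|\cdot)$ for binary divergence, and abbreviate $I(u,Q)$ to $I(u)$. Put $\ell=\ln\frac{1-\epsilon}{\epsilon}$, $\sigma(z)=1/(1+e^{-z})$ and $\operatorname{logit}=\sigma^{-1}$.

### A. The capacity function

Tilting the channel toward silence by $b\ge0$ gives
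$$w_0(b)=\sigma(-\ell-b),\qquad w_1(b)=\sigma(\ell-b),\qquad w_u=(1-u)w_0+uw_1 .$$
The untilted values are $q_u=w_u(0)$. Define
$$F(u,b)=d(w_u\|\epsilon),\qquad K(u,b)=(1-u)\,d(w_0\|q_0)+u\,d(w_1\|q_1).$$
For $u>0$, let $b(u,\lambda)$ be the unique root of
$$\lambda b=\ell+\operatorname{logit}w_u(b).\tag{5}$$

Given $R\in(0,C]$, let $p\in[1/2,1)$ solve $I(p)=R$, and put $a=d(q_p\|\epsilon)$. Let $b_1=b(p,\lambda)$ and $b_2=b(1,\lambda)=2\ell/(1+\lambda)$. Let $F_1,K_1$ be the values of $F,K$ at $(p,b_1)$, and let $F_2,K_2$ be their values at $(1,b_2)$. Then $f_\lambda(p)=F_1+\lambda K_1$ and $c_\lambda=F_2+\lambda K_2$.

**Definition 4.** Let $\alpha^*(R)=\max_{\lambda>0}B_\lambda(p)$.

Lemma 3 below shows that there are $\lambda^*\in(0,1]$ and $\delta^*\in(0,1)$ at which
$$\alpha^*(R)=\delta^*a=\delta^*F_1+(1-\delta^*)F_2=\delta^*K_1+(1-\delta^*)K_2.\tag{6}$$
With the tilt $b_1=b(p,\lambda^*)$, put
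$$\Gamma=d(w_0\|w_p)-d(q_0\|q_p).$$

**Theorem 4.** *If $\Gamma\le0$, then*
$$\alpha(R)=\alpha^*(R).$$
*If $\Gamma>0$, then $\alpha^*(R)<\alpha(R)\le\alpha^*(R)+\Gamma$.*

**Optimal strategy:** When $\Gamma\le0$, use the strategy of Theorem 1. Send a code with a fraction $p$ of ones for $\delta^*n$ symbols, and then send only ones.

### B. Range of the formula

**Theorem 5.** *We have $\Gamma\le0$, and hence $\alpha(R)=\alpha^*(R)$, in each of these cases:*

1. *$\epsilon\le1/4$ and $0<R\le C$;*
2. *any $\epsilon$ and $0<R\le0.96\,C$.*

*At $R=C$, we have $\Gamma>0$ for all $\epsilon$ close enough to $1/2$, with $\Gamma=O((1-2\epsilon)^4)$.*

In the last case $\alpha^*(C)$ has order $(1-2\epsilon)^2$, so the relative gap vanishes as $\epsilon\to1/2$.

## V. Future Directions

The bounds differ when $\Gamma>0$ for a specific reason. In Theorem 2, the channel $W_1$ is chosen without knowledge of $U$. Against an actual superposition code, the most harmful noise depends on the cloud center. Closing the gap seems to require a converse in which $W_1$ adapts to the clustering of an arbitrary code. The same obstacle arises for general channels.

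Channels with a separate idle letter and Gaussian channels with a peak constraint are natural next cases.

## VI. General Channels: Proofs

### A. Proof of Theorems 1 and 3

The objective in (1) is convex and has an interior minimizer. Its stationarity condition is
$$W(y|x)\propto Q(y|x)e^{-g(y)/\lambda},\qquad g=\ln(PW/Q_\star).\tag{7}$$
For a function $g'$ on the outputs, let
$$h(x,g')=-\lambda\ln\sum_yQ(y|x)e^{-g'(y)/\lambda}.$$
Substituting (7) into (1) gives $f_\lambda(P)=\sum_xP(x)h(x,g)$. In the same way $c_\lambda=h(x_r,g_r)$, where $g_r=\ln(V/Q_\star)$ for some distribution $V$.

Fix $U$, let $g_u=\ln(P_{\tilde Y|U=u}/Q_\star)$, and for $\pi\in[0,1]$ define
$$f(\pi)=E\big[h(X,(1-\pi)g+\pi g_U)\big]-\pi I(U;Y).$$

**Lemma 1.** *If $0<\delta<1$, $0<\alpha<\delta a(P)$ and $(1+\lambda)\alpha<\delta f(\pi)+(1-\delta)c_\lambda$, then $(I(P,Q),\alpha)$ is achievable.*

**Proof:** Let $A=\lceil e^{n\alpha}\rceil$, and choose $\alpha'>\alpha$ that satisfies the same strict inequalities.

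*Preamble.* Let $H=\lceil n^{1/4}\rceil$ and $L=2H^3=o(n)$. The numbers $r_j=2Hj^2+j$, $0\le j<H$, have distinct positive differences, since $r_j-r_i$ determines $j-i$ modulo $2H$ and then $j+i$. The preamble has length $L$, with $x_r$ at the offsets $r_j$ and $\star$ elsewhere.

Let $\mathcal Y_r=\{y:Q_{x_r}(y)>Q_\star(y)\}$, which is nonempty because $c_\lambda>0$. A time $s$ *passes* if the fraction of the outputs $Y_{s+r_j}$ in $\mathcal Y_r$ exceeds the average of $Q_{x_r}(\mathcal Y_r)$ and $Q_\star(\mathcal Y_r)$. For $s<\nu$, at most one of these outputs has input $x_r$, and the others have input $\star$. By Hoeffding's inequality, with probability $1-o(1)$ the time $\nu$ passes and no time in $[\nu-n,\nu)$ does.

*Data and tail.* Let $N=\lfloor\delta(n-L)\rfloor$. Standard superposition coding and expurgation [12] give a length-$N$ code with the following properties:

- it has $\ln M=NI(P,Q)-o(N)$ and vanishing maximal error;
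- it has $M_U\le e^{NI(U;Y)}$ cloud centers $u^N(j)$;
- the joint type of each codeword and its center tends uniformly to $P_{UX}$.

This code follows the preamble, and the remaining symbols equal $x_r$.

*Alarms.* The first alarm rings when the sum of $\ln(PQ/Q_\star)$ over the last $N$ outputs is at least $n\alpha'$. The second rings when $G\ge n\alpha'$, where $G$ is computed from the last $n-L$ outputs as
$$G=\max_j\sum_{i\le N}\big[(1-\pi)g(y_i)+\pi g_{u_i(j)}(y_i)\big]-\pi\ln M_U+\sum_{i>N}g_r(y_i).$$

Under pure noise each of $e^g$, $e^{g_u}$ and $e^{g_r}$ has mean one. Bounding the maximum by a sum and applying Hölder's inequality gives
$$E\,e^G\le E\Big[\big(e^{\sum_i g(Y_i)}\big)^{1-\pi}\Big(\frac1{M_U}\sum_je^{\sum_ig_{u_i(j)}(Y_i)}\Big)^{\pi}\Big]\le1 .$$
The exponential of the first statistic also has mean one. So an alarm rings before time $\nu$ with probability at most $2Ae^{-n\alpha'}\to0$.

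Since $\alpha'<\delta a(P)$, the first alarm rings at time $\nu+L+N-1$ with probability $1-o(1)$. At time $\nu+n-1$, keep only the true cloud center in $G$. The Chernoff bound gives, for every $m$ and all large $n$,
$$\Pr\nolimits_m[G<n\alpha']\le\exp\Big\{\frac n\lambda\big[\alpha'-\delta f(\pi)-(1-\delta)c_\lambda+o(1)\big]\Big\}\le e^{-n\alpha'}.\tag{8}$$

*Decoder.* Let $\tau_0$ be the first alarm time. The receiver waits until $\tau_0+L$ and finds the smallest passing time $s\in(\tau_0-n,\tau_0]$. It decodes the $N$ outputs starting at $s+L$ as soon as they are available. If no such $s$ exists, it stops with an arbitrary decision. It always stops by time $A+n-1$.

With probability $1-o(1)$ we have $s=\nu$, a correct decision and $\tau-\nu\le N+2L$. Outside the event in (8), we have $\tau-\nu\le2n$. Hence
$$\Delta\le N+2L+o(n)+(A+n)e^{-n\alpha'}=N+o(n).\qquad\blacksquare$$

Theorem 1 follows from (2) and Lemma 1 with $\pi=0$.

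For Theorem 3, differentiate $f$ and use (7):
$$f'(0)=E[g_U(\tilde Y)-g(\tilde Y)]-I(U;Y)=I(U;\tilde Y)-I(U;Y)>0.$$
So $f(\pi)>f_\lambda(P)$ for some $\pi$. Take $\delta$ slightly larger than in (2). Both inequalities of Lemma 1 are then strict at $\alpha=B_\lambda(P)$, so they also hold for a larger $\alpha$. ∎

### B. Proof of Theorem 2

We first show that a block whose law is too close to noise cannot be located, even coarsely.

**Lemma 2.** *Let $0<2\eta<\alpha$, $\liminf\frac1n\ln A\ge\alpha$ and $T=\lceil A/n\rceil$. Suppose the outputs are i.i.d. $Q_\star$, except that $Y_\nu^{\nu+n-1}$ has a law $\Pi$ with $D(\Pi\|Q_\star^n)\le n(\alpha-2\eta)$. Then every integer-valued function $\tau$ of the outputs satisfies*
$$\limsup\Pr[\nu\le\tau<\nu+T]<1 .$$

**Proof:** Let $\Lambda=\Pi/Q_\star^n$ and $\mathcal G=\{\Lambda\le e^{n(\alpha-\eta)}\}$. Since $E_\Pi(\ln\Lambda)^+\le D(\Pi\|Q_\star^n)+1$, Markov's inequality keeps $\Pi(\mathcal G)$ bounded away from zero.

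Let $Z_i$ be $\Lambda1_{\mathcal G}$ evaluated at $Y_i^{i+n-1}$, and let $E_\star$ denote expectation under pure noise. Cut $\{1,\dots,A\}$ into at most $n$ consecutive blocks of length $T$, the last possibly shorter. Let $S_j$ be the sum of the $Z_i$ over block $j$. An interval of length $T$ meets at most two blocks, so
$$\Pr\big[\nu\le\tau<\nu+T,\ Y_\nu^{\nu+n-1}\in\mathcal G\big]=\frac1AE_\star\sum_{i:\,\tau-T<i\le\tau}Z_i\le\frac2AE_\star\max_jS_j .$$
Under pure noise, $E_\star Z_i\le1$ and $E_\star Z_i^2\le e^{n(\alpha-\eta)}$. Also $Z_i$ and $Z_{i'}$ are independent when $|i-i'|\ge n$. Therefore
$$E_\star\max_jS_j\le T+\Big(\sum_j\operatorname{Var}S_j\Big)^{1/2}\le T+\big(2n^2Te^{n(\alpha-\eta)}\big)^{1/2}=o(A).\qquad\blacksquare$$

Now take a sequence of codes achieving $(R,\alpha)$. The codewords are eventually distinct, so $\ln M=O(n)$ and $\Delta=O(n)$. On the event $\{\tau<\nu\}$ the decision does not depend on the message, so
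$$\Pr[\tau<\nu]\le2P_e.\tag{9}$$

Put $\theta=\max\{\sqrt{P_e},n^{-1/4}\}$, $N'=\lfloor(1+\theta)\Delta\rfloor+1$ and $N=\min\{n,N'\}$. Then $\ln M\ge NR-o(n)$. Markov's inequality and (9) give, for every $m$ and all large $n$,
$$\Pr\nolimits_m[\nu\le\tau<\nu+N',\ \hat m=m]\ge\frac{\theta}{1+\theta}-3P_e\ge\frac\theta2.\tag{10}$$

Keep $M'=Me^{-o(n)}$ codewords that share the type $P_1^{(n)}$ in the first $N$ places and the type $P_2^{(n)}$ in the rest. Pass to a subsequence along which $(N/n,P_1^{(n)},P_2^{(n)})\to(\delta,P_1,P_2)$.

**Step 1: early decisions.** Under pure noise, the events in (10) have total probability at most $N'/A$. So for some retained $m$, that probability is at most $N'/(AM')$.

The event involves only the first $N$ symbols of the codeword. By Chebyshev's inequality, their log-likelihood ratio against noise exceeds $ND(Q\|Q_\star|P_1^{(n)})+n^{3/4}$ with probability $O(n^{-1/2})=o(\theta)$. Hence
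$$\frac\theta4\le\frac{N'}{AM'}\exp\big\{ND(Q\|Q_\star|P_1^{(n)})+n^{3/4}\big\}.$$
This proves the second inequality in (4), and it shows $\delta>0$.

**Step 2: a subcode with full mutual information.** Let $\Xi$ consist of $\nu$ and all outputs outside the transmission interval. It is independent of the message and of the outputs inside the interval. Fix a value of $\Xi$ for which (10) holds on average over the retained messages.

The decoder then defines disjoint sets $\mathcal D_m\subset\mathcal Y^N$. A set $\mathcal C$ of at least $\theta M'/4$ messages satisfies $Q^N(\mathcal D_m|x^N(m))\ge\theta/4$.

We use the blowing-up lemma [10], [13] in the following form. If a set has probability $\beta$ under a product measure, and $l\ge l_0=\sqrt{(N/2)\ln(1/\beta)}$, then its Hamming $l$-neighborhood has probability at least $1-e^{-2(l-l_0)^2/N}$.

Take $l=\lceil N^{3/4}\rceil$. The enlarged sets form a list decoder for $\mathcal C$ with vanishing error. Its lists have size $e^{o(N)}$, because the $\mathcal D_m$ are disjoint. For a message uniform on $\mathcal C$, Fano's inequality for lists gives
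$$I(X^N;Y^N)\ge NR-o(n).\tag{11}$$
In particular $I(P_1,Q)\ge R$. From now on the message is uniform on $\mathcal C$, and $\Xi$ is random again.

**Step 3: the image of the subcode.** Fix $W_1,W_2$. Generate $\tilde Y^n$ from the codeword using $W_1$ in the first $N$ places and $W_2$ in the rest, conditionally independently of $Y^N$. Let $\Pi$ be the law of $\tilde Y^n$.

Put $U_i=(\tilde Y^{i-1},Y_{i+1}^N)$. Conditioning reduces entropy, and telescoping gives an identity:
$$H(\tilde Y^N)\ge\sum_iH(\tilde Y_i|U_i),\qquad H(\tilde Y^N)-H(Y^N)=\sum_i\big[H(\tilde Y_i|U_i)-H(Y_i|U_i)\big].$$
Choose $i$ uniformly and let $U=(U_i,i)$ and $X=X_i$. Then $X\sim P_1^{(n)}$ and $U-X-(Y,\tilde Y)$. Subtracting the noise entropies and using (11), we get
$$\tfrac1NI(X^N;\tilde Y^N)\ge I(X;\tilde Y|U)+\big[R-I(X;Y|U)\big]^+-o(1).$$

We also have
$$D(\Pi\|Q_\star^n)=ND(W_1\|Q_\star|P_1^{(n)})+(n-N)D(W_2\|Q_\star|P_2^{(n)})-I(X^n;\tilde Y^n),$$
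$$D(W_1\|Q_\star|P_1^{(n)})-I(X;\tilde Y|U)=D(P_{\tilde Y|U}\|Q_\star|P_U).$$
Since $I(X^n;\tilde Y^n)\ge I(X^N;\tilde Y^N)$, the cardinality bound on $U$ and compactness give
$$\limsup\tfrac1nD(\Pi\|Q_\star^n)\le E_{\rm fa}.\tag{12}$$

**Step 4: misses.** Suppose that $E_{\rm md}$ and $E_{\rm fa}$ are both below $\alpha-2\eta$ for some $\eta>0$. Let $\widetilde\Pr$ be the law under which the channel is $(W_1,W_2)$ during the transmission.

Given the message, the log-likelihood ratio of $\widetilde\Pr$ against the true law is a sum of $n$ independent bounded terms with total mean $nE_{\rm md}+o(n)$. The true probability of $\{\tau\ge\nu+T\}$ is at most $\Delta/T$. Thus
$$\widetilde\Pr[\tau\ge\nu+T]\le e^{n(\alpha-\eta)}\Delta/T+o(1)\to0 .$$
The bound (9) also holds under $\widetilde\Pr$. So $\widetilde\Pr[\nu\le\tau<\nu+T]\to1$, which contradicts (12) and Lemma 2. ∎

## VII. The Binary Symmetric Channel: Proofs

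Equation (5) is the stationarity condition (7). The tilt $b(u,\lambda)$ therefore attains (1), which gives the expressions for $f_\lambda(p)$ and $c_\lambda$ in Section IV. The right side of (5) decreases in $b$ and increases in $u$. So $b(u,\lambda)$ increases in $u$ and decreases in $\lambda$.

### A. Two lemmas

**Lemma 3.** *There are $\lambda^*\in(0,1]$ and $\delta^*\in(0,1)$ satisfying (6). At $\lambda^*$,*
$$F_1\le F_2,\qquad K_1\le K_2,\qquad K_1\le F_1,\qquad B_{\lambda^*}(p)=\alpha^*(R).$$

**Proof:** Differentiating in $b$ gives
$$d(w_1\|q_1)=\int_0^bz\,\sigma'(\ell-z)\,dz,\qquad d(w_0\|q_0)=\int_0^bz\,\sigma'(\ell+z)\,dz .$$
The first integral is the larger, so $K$ increases in both arguments. At the root of (5), $F=d(\sigma(\lambda b-\ell)\|\epsilon)$, which increases with $\lambda b$. Since $b_1\le b_2$, we get $K_1\le K_2$ and $F_1\le F_2$ for every $\lambda$. Also $F_1<a$, because $\epsilon<w_p<q_p$.

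Put
$$\delta_F=\frac{F_2}{a+F_2-F_1},\qquad\delta_K=\frac{K_2}{a+K_2-K_1}.$$
At $\lambda=1$, equation (5) says $w_u=1-w_1$. Then $F=d(w_1\|q_1)\ge K$, with equality at $u=1$, so $\delta_F\ge\delta_K$. As $\lambda\to0$, we have $\delta_F\to0$, while $\delta_K\ge K_2/(a+K_2)$ stays bounded away from zero.

So $\delta_F=\delta_K=:\delta^*\in(0,1)$ at some $\lambda^*\le1$. This gives the last two equalities in (6), and (2) then gives $B_{\lambda^*}(p)=\delta^*a$. Since $\lambda^*\le1$, we have $b_2\ge\ell$ and $w_1(b_2)\le1/2$. Hence $F_2\le K_2$, and those two equalities force $K_1\le F_1$.

For any other $\lambda$, use the tilts of $\lambda^*$ as trial channels in (1). This gives
$$\delta^*f_\lambda(p)+(1-\delta^*)c_\lambda\le(1+\lambda)\delta^*a .$$
Because $f_\lambda(p)\le c_\lambda$, the solution of (2) has $\delta\le\delta^*$. Thus $B_\lambda(p)\le B_{\lambda^*}(p)$. ∎

**Lemma 4.** *For $b>0$ and $\mu\ge0$, let $\phi(u)=F(u,b)+\mu I(u)$. There is $u_0\in[0,1]$ such that $\phi''>0$ on $[0,u_0)$ and $\phi''<0$ on $(u_0,1]$. If $\mu=1$, then $u_0\le1/2$.*

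**Proof:** Let $v_u=w_u(1-w_u)$ and $\rho_b(u)=v_u/(w_1-w_0)^2$. Then $\phi''=1/\rho_b-\mu/\rho_0$. We can factor
$$\rho_b(u)=(u+r)(r'-u),\qquad r=\frac{w_0}{w_1-w_0},\qquad r'=\frac{1-w_0}{w_1-w_0}>1 .$$
Both $w_1/w_0$ and $(1-w_1)/(1-w_0)$ increase strictly in $b$. So $r$ decreases and $r'$ increases in $b$. It follows that $\rho_0(u)/\rho_b(u)$ is a product of two positive, strictly decreasing functions of $u$. This proves the first claim.

Next, $(w_1-w_0)^2=4v_0v_1\sinh^2\ell$ gives
$$\rho_b(1/2)=\frac14+\frac{1+\cosh\ell\cosh b}{2\sinh^2\ell}>\rho_0(1/2).$$
This proves the second claim. ∎

### B. Proof of Theorem 4

*1) Achievability.* Theorem 1 gives $\alpha(R)\ge\alpha^*(R)$.

Suppose $\Gamma>0$. Let $U=0$ with small probability $\kappa$, and set
$$\Pr[X=1|U=0]=0,\qquad\Pr[X=1|U=1]=p/(1-\kappa).$$
For the tilt $b_1$ we get $I(U;\tilde Y)-I(U;Y)=\kappa\Gamma+O(\kappa^2)>0$. Theorem 3 gives $\alpha(R)>\alpha^*(R)$.

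*2) Converse.* All quantities are taken at $\lambda^*$. Let $\alpha>\alpha^*(R)$ be achievable, and take $\delta,P_1,P_2$ from Theorem 2. Write $p'=P_1(1)$. The first part of (4) gives $p'\le p$. Since $pD(Q_1\|Q_0)-R=a$, the second part gives $\delta\ge\alpha/a>\delta^*$.

Let $W_1$ be the tilt $b_1$. Let $W_2$ leave input $0$ unchanged and tilt input $1$ by $b_2$. By Lemma 3,
$$E_{\rm md}\le\delta K_1+(1-\delta)K_2\le\alpha^*(R).\tag{13}$$

We next bound $\Phi$. At $u=p$ we have $\partial_uF(u,b_1)>0$ and $I'(p)\le0$. Let $\mu$ be the largest number in $[0,1]$ for which $\phi=F(\cdot,b_1)+\mu I$ has $\phi'(p)\ge0$. Put
$$e(u)=\phi(u)-\phi(p)-\phi'(p)(u-p).$$
Direct calculation gives $e(0)=d(w_0\|w_p)-\mu\,d(q_0\|q_p)$.

If $p\ge u_0$, Lemma 4 gives $e\le0$ on $[u_0,1]$. Convexity on $[0,u_0]$ then gives $e\le e(0)^+$ on all of $[0,1]$. There are two cases.

- If $\mu=1$, then $p\ge1/2\ge u_0$ and $e(0)=\Gamma$.
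- If $\mu<1$, then $\phi'(p)=0$. Since $F(0,b_1)=K(0,b_1)\le K_1\le F_1$, we have $e(0)=\phi(0)-\phi(p)\le0$. This forces $p\ge u_0$, because otherwise strict convexity would give $e(0)>0$.

In both cases $e\le\Gamma^+$ on $[0,1]$.

For any $U$ in (3), let $u=\Pr[X=1|U]$, which has mean $p'$. Since $[z]^+\ge\mu z$, the expression in (3) is at most
$$E\phi(u)-\mu R\le\phi(p)+\phi'(p)(p'-p)+\Gamma^+-\mu R\le F_1+\Gamma^+ .$$
Therefore
$$E_{\rm fa}\le\delta(F_1+\Gamma^+)+(1-\delta)F_2\le\alpha^*(R)+\Gamma^+.\tag{14}$$
Theorem 2, (13) and (14) give $\alpha\le\alpha^*(R)+\Gamma^+$. ∎

### C. Proof of Theorem 5

Write $\Gamma(u,b)=d(w_0\|w_u)-d(q_0\|q_u)$ and $t=1-2\epsilon$. We use the identity
$$d\Big(\frac{1-x}2\,\Big\|\,\frac{1-y}2\Big)=\int_y^x\frac{x-z}{1-z^2}\,dz.\tag{15}$$

*1) The two exact ranges.* With $\mu=1$ we have $\partial_u\Gamma(u,b)=u\phi''(u)$. By Lemma 4, $\Gamma(u,b)$ decreases in $u$ on $[1/2,1]$.

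It also decreases in $b$ when $u\ge1/2$ and $b\ge b(u,1)$. To see this, let $\bar v=uv_1+(1-u)v_0$. Then
$$\partial_b\Gamma(u,b)=v_0(\operatorname{logit}w_u-\operatorname{logit}w_0)-\bar v\,\frac{w_u-w_0}{v_u}\le\frac{w_u-w_0}{v_u}\Big(\frac{v_u+v_0}2-\bar v\Big).$$
The inequality is the trapezoid bound for the integral of the convex function $1/(z(1-z))$. For $b\ge b(u,1)$ we have $w_0\le w_u\le w_1\le1-w_u$. Hence $v_0\le v_u\le v_1$, and the last factor is nonpositive.

For $1/2\le u\le p$ we have $b_1\ge b(u,1)$, so
$$\Gamma=\Gamma(p,b_1)\le\Gamma(u,b_1)\le\Gamma(u,b(u,1)).\tag{16}$$
The Appendix shows that the right side is nonpositive in two situations: $u=1/2$ with $\epsilon\le1/4$, and $u=3/5$ with $\epsilon\ge1/4$. The first gives case 1.

For case 2, we have $C=\varphi(t)$ and $I(3/5)=C-\varphi(t/5)$, where
$$\varphi(x)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}.$$
Hence $I(3/5)\ge0.96\,C$. So $R\le0.96\,C$ implies $p\ge3/5$, and (16) applies.

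*2) Very noisy channels.* Let $p=1/2$ and $\ell\to0$. Uniformly for $\lambda\in[3/4,1]$ and $u\in\{1/2,1\}$, equation (5) gives $b=2u\ell/(1+\lambda)+O(\ell^3)$. It also gives $F\sim(\lambda b)^2/8$ and $K\sim b^2/8$.

So $F_i<K_i$ for $i=1,2$ at $\lambda=3/4$. Decreasing $\lambda$ lowers $F_i$ and raises $K_i$, so (6) forces $\lambda^*>3/4$. Thus $\beta=b_1/\ell$ lies within $o(1)$ of $[1/2,4/7]$.

For $x=1-2w_0$ and $y=1-2w_{1/2}$ we have $y=\beta t+O(t^3)$ and
$$x-y=\frac{\sinh\ell}{\cosh\ell+\cosh b_1}=t-\beta^2t^3+O(t^5).$$
By (15),
$$d(w_0\|w_{1/2})=\frac{t^2}2+\Big(\frac1{12}+\frac\beta3-\frac{\beta^2}2\Big)t^4+O(t^6).$$
Subtracting $C=t^2/2+t^4/12+O(t^6)$ gives $\Gamma=\beta(2-3\beta)t^4/6+O(t^6)$. This is positive for small $t$. ∎

## Appendix: Two Scalar Inequalities

At $b=b(u,1)$ we have $w_u=1-w_1$. We can therefore write
$$w_1=\frac{1+s}2,\qquad w_u=\frac{1-s}2,\qquad w_0=\frac{1-ks}2,\qquad k=\frac{1+u}{1-u}.$$
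Then $\ell=2\operatorname{artanh}t=\operatorname{artanh}s+\operatorname{artanh}ks$, so
$$t=\frac{(k+1)s}{1+ks^2+\sqrt{(1-s^2)(1-k^2s^2)}}.\tag{17}$$

### A. The case $u=1/2$, $t\ge1/2$

Here $k=3$. By (15), we must show that
$$J(s)=\varphi(t)-\int_s^{3s}\frac{3s-z}{1-z^2}\,dz\ge0 .$$
At $t=1/2$ we have $s=(5-\sqrt{13})/6$, and the two terms are $0.130812\ldots$ and $0.130745\ldots$. It therefore suffices to show that $J'\ge0$ from this point on.

Differentiating gives
$$J'(s)=\Big(\frac{t'(s)}2-3\Big)\ell+6\operatorname{artanh}s+\frac{2s}{1-s^2}.$$
The last two terms sum to at least $8s+4s^3$, which is at least $8.2s$ in this range.

Differentiating the relation $t+1/t=(1+3s^2)/(2s)$ gives
$$t'(s)=\frac{S(t^2)}{1-t^2},\qquad S(x)=1-x+x^2+\sqrt{(1+x)(1+x^3)}.$$
For $x\ge1/4$, the polynomial part of $S$ has derivative at least $-1/2$, and the square root has derivative at least $1/2$. So $S(t^2)\ge S(1/4)>1.936$. Since $1/(1-t^2)=(1+\cosh\ell)/2$, we obtain
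$$J'(s)\ge8.2s-\Theta(\ell),\qquad\Theta(\ell)=\ell\,(2.516-0.484\cosh\ell).$$

The function $\Theta$ is concave, and $s$ is a concave increasing function of $\ell$. The relevant values are:

| $\ell$ | $8.2s$ | $\Theta$ | $\Theta'$ |
|---|---|---|---|
| $\ln3$ | $>1.90$ | $<1.88$ | $<1.01$ |
| $\ln4$ | $>2.19$ | $<2.07$ | $<0.24$ |
| $\ln5$ | | | $<0$ |

On $[\ln3,\ln4]$, the chord of $8.2s$ lies above the tangent to $\Theta$ at $\ln3$. For $\ell\ge\ln4$, we have $\Theta<2.07+0.24\ln(5/4)<2.19<8.2s$. Thus $J'>0$ throughout. ∎

### B. The case $u=3/5$, $t\le1/2$

Here $k=4$. We have $(1-s^2)(1-16s^2)=(1-8.5s^2)^2-56.25s^4$, so the square root in (17) is at most $1-8.5s^2-28s^4$. Therefore
$$t\ge\frac{2.5s}{1-2.25s^2-14s^4},\qquad t^2\ge6.25s^2(1+4.5s^2+43s^4),\qquad s\le\tfrac15 .$$
By (15),
$$d(q_0\|q_{3/5})\ge0.72t^2+0.0864t^4\ge4.5s^2+23.625s^4+193s^6 .$$

With $\zeta=16s^2\le0.64$, expanding (15) in a power series gives
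$$d(w_0\|w_{3/5})\le4.5s^2+20.25s^4+\sum_{j\ge2}\frac{\zeta^{j+1}}{(2j+1)(2j+2)}.$$
The sum is at most
$$\zeta^3\Big(\frac1{30}+\frac{\zeta}{56(1-\zeta)}\Big)<267s^6 .$$
Hence $d(q_0\|q_{3/5})-d(w_0\|w_{3/5})\ge s^4(3.375-74s^2)>0$. ∎

## References

[1] S. Borade, B. Nakiboğlu and L. Zheng, "Unequal error protection: An information theoretic perspective," *IEEE Trans. Inf. Theory*, vol. 55, 2009; arXiv:0803.2570.

[2] A. Tchamkerten, V. Chandar and G. W. Wornell, "Communication under strong asynchronism," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[3] A. Tchamkerten, V. Chandar and G. W. Wornell, "Asynchronous communication: Capacity bounds and suboptimality of training," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[4] V. Chandar, A. Tchamkerten and D. Tse, "Asynchronous capacity per unit cost," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[5] Y. Polyanskiy, "Asynchronous communication: Exact synchronization, universality, and dispersion," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

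[6] D. Wang, V. Chandar, S.-Y. Chung and G. W. Wornell, "Error exponents in asynchronous communication," *Proc. IEEE ISIT*, 2011.

[7] N. Weinberger and N. Merhav, "Codeword or noise? Exact random coding exponents for joint detection and decoding," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[8] B. D. Kudryashov, "Message transmission over a discrete channel with noiseless feedback," *Problemy Peredachi Informatsii*, vol. 15, 1979.

[9] J. Körner and K. Marton, "Images of a set via two channels and their role in multi-user communication," *IEEE Trans. Inf. Theory*, vol. 23, 1977.

[10] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[11] V. Chandar, A. Tchamkerten and G. W. Wornell, "Optimal sequential frame synchronization," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[12] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

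[13] K. Marton, "Bounding $\bar d$-distance by informational divergence: A method to prove measure concentration," *Ann. Probab.*, vol. 24, 1996.
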